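\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\bE{\mathbf E}
\def\bP{\mathbf P}
\def\cZ{\mathcal Z}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\e{\varepsilon}
\def\la{\lambda}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Convergence along almost all degrees]{Sampling operators and Riemann sums converge along almost all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in L_p(\T)$ for some $p>1$. We prove that, for almost every $x$, the Riemann sums $\frac1n\sum_{k<n}f(x+2\pi k/n)$ tend to the mean value of $f$ along a set of integers $n$ of natural density one. By a theorem of Rudin, exceptional integers cannot be avoided even for bounded $f$. The result follows from an $L_p$ maximal inequality for power means of Riemann sums with a small exponent. It shows that linear sampling operators approximate functions with no regularity at all. For instance, if $f\in L_q(\T)$ and $1\le p<q$, then the Lagrange interpolation polynomials of $f$ on almost every translate of the equidistant grids converge to $f$ in $L_p$ along a set of degrees of density one. We also obtain a direct estimate in Banach lattices in terms of the classical modulus of smoothness alone, and an analogue for the sampling series on the real line.
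\end{abstract}

\maketitle

\section{Introduction}

The Fourier sums of every function $f\in L_p(\T)$, $1<p<\infty$, converge to $f$ in norm. For operators built from point values, convergence theorems usually require some local regularity, such as Riemann integrability, bounded variation, or smoothness of order greater than $1/p$. This paper asks what remains true when only integrability is assumed.

The model example is the trigonometric Lagrange polynomial $\cL_n^\theta f$ of degree $n$, which interpolates $f$ at the points $\theta+t_k$, where $t_k=2\pi k/(2n+1)$. Kolomoitsev and Lomako~\cite{KL23} proved that, for a finite-valued $f\in L_p(\T)$, $1<p<\infty$, the error $\|f-\cL_n^\theta f\|_p$ tends to zero if and only if
\begin{equation}\label{crit}
\frac1{2n+1}\sum_{k=0}^{2n}\big|(f-A_{\pi/(2n+1)}f)(\theta+t_k)\big|^p\to0,
\end{equation}
where $A_h$ is the Steklov average. Kolomoitsev~\cite{K26} extended this criterion, together with matching direct and inverse estimates, to general sampling operators in Banach lattices. These results apply to arbitrary functions, but they do not tell how often a rough function satisfies~\eqref{crit}.

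For a prescribed $\theta$ nothing can be said, since all the nodes lie in a countable set. On the other hand, the error tends to zero in the mean with respect to $\theta$, as was already known to Marcinkiewicz and Zygmund~\cite{MZ37}. The difficulty lies in the behaviour of the sequence for one typical $\theta$. It is visible in the constant term of $\cL_n^\theta f$, which equals $R_{2n+1}f(\theta)$, where
$$
R_nf(x):=\frac1n\sum_{k=0}^{n-1}f\Big(x+\frac{2\pi k}{n}\Big).
$$

Jessen~\cite{J34} proved that $R_{n_k}f$ converges almost everywhere if $f\in L_1$ and $n_k\mid n_{k+1}$. Other thin sequences with a special divisibility structure were treated by Dubins and Pitman~\cite{DP79} and Karagulyan~\cite{Ka09}. Rudin~\cite{R64} showed that the full sequence may diverge almost everywhere for a bounded $f$. Averaging over $n$ was proposed by Marcinkiewicz and Salem~\cite{MS40}, whose conjecture concerns the arithmetic means of $R_nf$ for $f\in L_2$. Bourgain~\cite{B90} proved that the logarithmic means converge almost everywhere for such $f$. See~\cite{RW06} for a survey.

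We show that, for every $p>1$, the divergence is confined to a set of integers of natural density zero.

\begin{theorem}\label{th1}
Let $f\in L_p(\T)$, $p>1$. For almost every $x$ there is a set $D_x\subset\N$ of natural density one such that
$$
\lim_{n\to\infty,\ n\in D_x}R_nf(x)=\frac1{2\pi}\int_\T f(t)\,dt.
$$
\end{theorem}

\begin{theorem}\label{th2}
Let $1\le p<q$ and let $f\in L_q(\T)$ be finite-valued. For almost every $\theta$ there is a set $D_\theta\subset\N$ of natural density one such that
$$
\lim_{n\to\infty,\ n\in D_\theta}\|f-\cL_n^\theta f\|_p=0.
$$
\end{theorem}

Neither the exceptional shifts nor the exceptional degrees can be removed; see Example~\ref{ex1}. We do not settle the endpoints $p=1$ in Theorem~\ref{th1} and $q=p$ in Theorem~\ref{th2}.

Both theorems follow from a maximal inequality for the means of $(R_n|f|)^s$ with a small $s>0$ (Theorem~\ref{thM}). The small exponent suppresses rare large terms, but it makes the problem nonlinear, so that Fourier multipliers are not available. Instead, we model the prime factors of $n$ by a Poisson process and study a function that is extremal for the maximal inequality. Prescribing the size of $n$ can increase the logarithm of the extremal value by at most one unit per expected prime factor. We show that, near the critical intensity, the primes take back slightly more than this. The proof combines a local inequality for extremal functions (Lemma~\ref{lemloc}) with an entropy inequality (Lemma~\ref{lement}), and the margin comes from $11/4>e$.

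Section~2 introduces the Poisson model and the extremal problem. Section~3 proves the maximal inequality and Theorem~\ref{th1}. Section~4 treats sampling operators on the circle and on the line, and contains the proof of Theorem~\ref{th2}.

The letters $c$ and $C$ denote positive constants. They may depend on fixed exponents, but not on functions or on the parameters $n$, $N$, $J$, $j$, $d$.

\section{Notation and auxiliary results}

\subsection{Riemann sums}

Let $\T=\R/2\pi\Z$, with normalized Lebesgue measure $\mu$. Finite groups carry the uniform probability measure. Functions to which sampling operators are applied are finite-valued and defined at every point. The letter $\ell$ always denotes a prime.

The operator $R_n$ is the conditional expectation onto the $2\pi/n$-periodic functions. It commutes with translations, and $R_mR_n=R_{\operatorname{lcm}(m,n)}$.

\begin{lemma}\label{lemR}
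Let $1<p<\infty$ and $0\le f\in L_p(\T)$.
\begin{itemize}
\item[(i)] If $n_k\mid n_{k+1}$ for all $k$, then $\|\sup_kR_{n_k}f\|_p\le \frac p{p-1}\|f\|_p$.
\item[(ii)] $\|(R_nf-2f)_+\|_p^p\le C(\|f\|_p^p-\|R_nf\|_p^p)$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Doob's inequality. For (ii), the quantity $y^p-z^p-pz^{p-1}(y-z)$ is nonnegative for $y,z\ge0$, and it is at least $cz^p$ if $z\ge2y$. Put $y=f$, $z=R_nf$, and integrate. The last term has integral zero.
\end{proof}

\subsection{A Poisson model for prime factors}

Let $\mathcal P_1=\{\ell:\log\ell\le2\}$ and $\mathcal P_j=\{\ell:2^{j-1}<\log\ell\le2^j\}$ for $j\ge2$. Fix $J\in\N$, and let $P$ be the product of all primes with $\log\ell\le2^J$. We call $P^{-1}\Z$ the \emph{grid} and put
$$
\cZ=(2\pi P^{-1}\Z)/2\pi\Z\subset\T,\qquad \Gamma=(P^{-1}\Z)/2^J\Z,\qquad Y=\cZ\times\Gamma .
$$
For functions $F(x,u)$ on $Y$, the operators $R_\ell$ act in $x$. For $0\le j\le J$, let $B_jF(x,u)$ be the mean of $F(x,u-z)$ over the grid points $z\in[0,2^j)$.

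For $1\le j\le J$, define a finite measure $\sigma_j$ on pairs $\tau=(\ell,t)$ as follows. Each $\ell\in\mathcal P_j$ has mass $1/\ell$, and this mass is spread evenly over the grid points $t$ with $|t-\log\ell|\le\ell^{-2/3}$. Let $|\sigma_j|$ be the total mass and $\pi_j=\sigma_j/|\sigma_j|$. For a finite multiset $a$ of such pairs, put
$$
R_a=\prod_{(\ell,t)\in a}R_\ell,\qquad U(a)=\sum_{(\ell,t)\in a}t.
$$
A Poisson process with intensity $\sigma$ is a random multiset in which the multiplicities of the pairs $\tau$ are independent Poisson variables with means $\sigma(\{\tau\})$. A sum of independent Poisson processes is a Poisson process, and the intensities add.

\begin{lemma}\label{lemP}
The following statements hold with absolute constants.
\begin{itemize}
\item[(i)] $c\le|\sigma_j|\le C$, and $\sum_{j=J-d+1}^J|\sigma_j|=d\log2+O(1)$ for $0\le d\le J$.
\item[(ii)] If $F\ge0$ and $m\in\{\pm1,\pm2\}$, then
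$$
\int F(x,u+mt)\,d\pi_j(\ell,t)\le C\sum_{|i|\le4}B_jF(x,u+i2^j).
$$
\item[(iii)] There is $K>0$ with the following property. Let $a$ have intensity $\sigma_1+\dots+\sigma_J$ and let $n\mid P$. Then, with probability at least $c\,2^{-J}/n$, the product of the primes in $a$ equals $n$ and $|U(a)-\log n|\le K$.
\end{itemize}
\end{lemma}

\begin{proof}
We use Mertens' formula $\sum_{\ell\le y}1/\ell=\log\log y+\mathrm{const}+O(1/\log y)$ and the Brun--Titchmarsh bound: an interval of length $y\ge2$ contains at most $Cy/\log y$ primes (see~\cite[Chs.~2 and~3]{MV07}). The former gives (i).

If $(\ell,t)$ is in the support of $\sigma_j$, then $0\le t\le2^{j+1}$, $1+t\ge c2^j$, and $|\ell-e^t|\le Ce^{t/3}$. For a given $t$ there are at most $Ce^{t/3}2^{-j}$ such primes, and each pair has mass at most $\ell^{-1/3}/P$. Hence every value of $t$ has $\pi_j$-probability at most $C/(2^jP)$. This gives (ii).

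In (iii), the first event has probability $n^{-1}\exp(-\sum_j|\sigma_j|)\ge c\,2^{-J}/n$. Given this event, the variables $t-\log\ell$ are independent. Their means are at most $1/P$ in modulus and their variances are at most $\ell^{-4/3}$. So $U(a)-\log n$ has a bounded second moment, and Chebyshev's inequality applies.
\end{proof}

\subsection{An extremal problem}\label{secext}

Fix $1<p<\infty$. Let $0<s\le1/2$, $1<q\le\infty$, and $0\le d\le J$, and write $w_d=d\log2$. Given $\la_j,\eta_j\ge0$ for $J-d<j\le J$, let $\omega=(\xi,a,b)$ have independent components. Here $\xi$ is uniform on the grid points of $[0,2^{J-d})$, while $a$ and $b$ are Poisson processes with intensities $\sum_j\la_j\sigma_j$ and $\sum_j\eta_j\sigma_j$. For $F\ge0$ on $Y$, put
$$
\cH F(x,u,\omega)=R_aR_bF(x,u-\xi-U(a)),\qquad S_F(x,u)=\E\,(\cH F(x,u,\omega))^s.
$$
Thus a prime in $a$ averages in $x$ and shifts $u$, while a prime in $b$ only averages. We use the mixed norm
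$$
\|S\|_{1,q}=\int_{\cZ}\|S(x,\cdot)\|_{L_q(\Gamma)}\,dx.
$$
For constant intensities $\la_j=\la$ and $\eta_j=\eta$, define
$$
V_d^q(s;\la,\eta)=\sup_{J\ge d}\ \max_{F\ge0,\ \|F\|_p\le1}\ \frac1s\log\|S_F\|_{1,q}.
$$
The maximum exists because $Y$ is finite. By H\"older's inequality, $V_d^\infty$ is nondecreasing in $s$.

\begin{lemma}\label{lemV}
\leavevmode
\begin{itemize}
\item[(i)] $0\le V_d^q\le V_d^\infty\le w_d$ and $V_d^\infty\le V_d^q+(w_d/q+\log2)/s$.
\item[(ii)] Let $J-d<j\le J$ and $\|F\|_p\le1$. If $\la_i=\la$ and $\eta_i=\eta$ for all $i>j$, then
$$
\|B_jS_F\|_{1,q}\le\exp\big(sV_{J-j}^q(s;\la,\eta)\big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $F=1$ gives the lower bound. The density of $\xi$ on $\Gamma$ is at most $2^d$, so Jensen's inequality gives $\|S_F\|_{1,\infty}\le(2^d\|F\|_1)^s$. Put $h=2^{J-d}$. Since $S_F$ is an average of a nonnegative function over windows of length $h$,
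$$
S_F(x,u)\le S_F(x,u+z)+S_F(x,u+z-h)
$$
for all grid points $z\in[0,h)$. Hence $\|S_F\|_{1,\infty}\le2^{1+d/q}\|S_F\|_{1,q}$.

(ii) Condition on $\xi$ and on the points of $a$ and $b$ in the blocks $i\le j$. Then $B_jS_F$ becomes an average of functions $S_\Phi$ formed with $J-j$ in place of $d$. Each $\Phi$ is a translate of some $R_nF$, so $\|\Phi\|_p\le1$. It remains to use the triangle inequality.
\end{proof}

We call $F$ \emph{extremal} if it maximizes $\|S_F\|_{1,q}$ over $F\ge0$, $\|F\|_p\le1$, all other parameters being fixed. Then $\|F\|_p=1$. For an extremal $F$, write
$$
H=\cH F,\qquad S=S_F,\qquad \Delta_j=\|B_jS\|_{1,q}/\|S\|_{1,q}.
$$
Choose $G\ge0$ on $Y$ with $\|G(x,\cdot)\|_{q'}\le1$ for all $x$ and $\int_YGS=\|S\|_{1,q}$, where $1/q+1/q'=1$. For $q<\infty$ we take $G=(S/\|S(x,\cdot)\|_q)^{q-1}$, with $0/0=0$.

Let $\bP_*$ be the probability measure on triples $(x,u,\omega)$ with density
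\begin{equation}\label{W}
W=GH^s/\|S\|_{1,q}
\end{equation}
with respect to the product of the uniform measure on $Y$ and the law of $\omega$. Its expectation is denoted by $\bE_*$. We write $\bE_j$ if, in addition, an independent pair $\tau=(\ell,t)$ is drawn from $\pi_j$.

For a given $\tau$, a function $\Phi$ of $(x,u)$ or of $(x,u,\omega)$, and $k\in\Z/\ell\Z$, $i\in\Z$, put
$$
\Phi_{k,i}(x,u)=\Phi(x+2\pi k/\ell,\,u+it),\qquad Q_i\Phi=\frac1\ell\sum_k\Phi_{k,-i},\qquad \rho_i=\frac{Q_iH}{H}.
$$
These translations commute with $\cH$. Adding $\tau$ to $a$ multiplies $H$ by $\rho_1$, and adding it to $b$ multiplies $H$ by $\rho_0$.

\begin{lemma}\label{lemE}
Let $F$ be extremal.
\begin{itemize}
\item[(i)] For $\Phi\ge0$ we have $\bE_*(\cH\Phi/H)\le\int_Y\Phi F^{p-1}$, with equality if $\Phi\le F$.
\item[(ii)] If $F$ and $G$ are kept fixed, the derivatives of $s^{-1}\log\int_YGS_F$ in $\la_j$ and $\eta_j$ are $s^{-1}|\sigma_j|(\bE_j\rho_1^s-1)$ and $s^{-1}|\sigma_j|(\bE_j\rho_0^s-1)$, respectively.
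\item[(iii)] $\bE_j(H_{0,m}/H)^s\le C\Delta_j$ for $m\in\{\pm1,\pm2\}$, where $C$ is absolute.
\end{itemize}
\end{lemma}

\begin{proof}
By extremality and homogeneity, for $z>0$,
$$
\int_YG\,\E(H+z\cH\Phi)^s\le\|S\|_{1,q}\,\|F+z\Phi\|_p^s,
$$
and equality holds at $z=0$. Taking $\Phi=1$ and using $s<1$, we see that $H>0$ almost surely where $G>0$. Differentiation at $z=0$ gives the inequality in (i). If $\Phi\le F$, the inequalities for $\Phi$ and $F-\Phi$ add up to $1\le1$, so both are equalities.

Part (ii) follows from the positivity of $H$ and the Margulis--Russo formula
$$
\partial_{\la_j}\E\varphi(a)=\int\E\big(\varphi(a+\tau)-\varphi(a)\big)\,d\sigma_j(\tau),
$$
which is obtained here by differentiating the Poisson probabilities. Finally,
$$
\bE_*(H_{0,m}/H)^s\le\|S\|_{1,q}^{-1}\int_YG(x,u)S(x,u+mt),
$$
and (iii) follows from Lemma~\ref{lemP}(ii) and H\"older's inequality.
\end{proof}

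Part (ii) will be used in the following way. Suppose that $F$ and the intensities jointly maximize $s^{-1}\log\|S_F\|_{1,q}$ plus an affine function of the intensities. With $F$ and $G$ fixed, $\int GS_F\le\|S_F\|_{1,q}$ for all intensities, and equality holds at the maximizer. So, for any intensity parameter that can be decreased, the derivative from (ii) plus the derivative of the affine function is nonnegative.

\section{Main results for Riemann sums}

For $s>0$, let
$$
M_sf(x):=\sup_{N\ge1}\Big(\frac1N\sum_{n=1}^N\big(R_n|f|(x)\big)^s\Big)^{1/s}.
$$

\begin{theorem}\label{thM}
For every $1<p<\infty$ there is $s=s(p)\in(0,1/2]$ such that, for all $f\in L_p(\T)$,
\begin{equation}\label{max}
\|M_sf\|_p\le C\|f\|_p
\end{equation}
and
\begin{equation}\label{conv}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\Big|R_nf(x)-\int_\T f\,d\mu\Big|^s=0\quad\text{for almost every }x.
\end{equation}
\end{theorem}

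The proof needs three lemmas and two propositions on the extremal problem of Section~\ref{secext}.

\subsection{Local inequalities for extremal functions}

A small value of $\Delta_j$ means that $S$ is concentrated on a sparse subset of the $u$-axis at scale $2^j$. The first lemma shows that $\rho_0$ and $\rho_1$ then cannot both be typically larger than about $4/11$.

\begin{lemma}\label{lemloc}
There is an absolute constant $p_0>1$ with the following property. Let $1<p\le p_0$ and $1<q<\infty$, and let $F$ be extremal. Let $\bE=\sum_j\vartheta_j\bE_j$ be a convex combination, and put $\Delta=\sum_j\vartheta_j\Delta_j$. If $\Delta$ is smaller than a positive constant depending only on $p,q,s$, then
\begin{equation}\label{loc}
\big(\bE\sqrt{\rho_0}+\bE\sqrt{\rho_1}\big)^2+\tfrac32\,\bE\rho_1\le2.005.
\end{equation}
\end{lemma}

\begin{proof}
Let $\e\in(0,1)$ be an absolute constant, to be fixed at the end. Put $p_0=1+\e^2/2$, define $\delta$ by $\delta^{p-1}=\e^2/2$, and let $\delta_1=\e^2\delta$. For $i=-1,0,1$, consider the random sets
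$$
I_i=\{k\in\Z/\ell\Z: H_{k,i}\ge\delta_1H\},\qquad\alpha_i=\#I_i/\ell.
$$

\emph{Step 1: the three sets are almost disjoint.} Fix $\tau$, $k$, and $i$, and let a prime denote the translation $\Phi\mapsto\Phi_{k,i}$. Put $\nu(x)=\|S(x,\cdot)\|_q$. Under $\bP_*$, the density of $x$ is proportional to $\nu$. Hence $\bE_*(\nu'/\nu)\le1$ and
$$
\bP_*(\nu'>\nu/\e)\le\e.
$$
Given $(x,u)$, the density of $\omega$ is $H^s/S$. So the conditional probability that $k\in I_i$ is at most $\delta_1^{-s}S'/S$, and
$$
\bP_*(k\in I_i,\ S'<\e\delta_1^sS)\le\e.
$$
If $k\in I_i$ and neither of these two events occurs, then~\eqref{W} gives $W'\ge c_1W$ with $c_1=(\e^2\delta_1^s)^{q-1}\delta_1^s$. The reference measure is translation invariant. Therefore, for every set $\mathcal B$ of triples,
\begin{equation}\label{shift}
\bP_*\big(k\in I_i,\ (x+2\pi k/\ell,u+it,\omega)\in\mathcal B\big)\le2\e+c_1^{-1}\bP_*(\mathcal B).
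\end{equation}

Take $\mathcal B=\{\max_{1\le|m|\le2}H_{0,m}\ge H\}$. By Lemma~\ref{lemE}(iii), the average of $\bP_*(\mathcal B)$ over $\tau$ is at most $C\Delta$. Suppose that $k$ lies in at least two of the sets $I_i$. Among the corresponding indices, choose $i$ with the smallest $H_{k,i}$. Then the event in~\eqref{shift} occurs for this $i$. Consequently, if $\Delta$ is small enough,
\begin{equation}\label{disj}
\bE(\alpha_{-1}+\alpha_0+\alpha_1)\le1+6(2\e+Cc_1^{-1}\Delta)\le1+13\e.
\end{equation}

\emph{Step 2: comparison with the level sets of $F$.} For a fixed $\tau$, define functions on $Y$ by
$$
\beta_m=\ell^{-1}\#\{k:F_{k,m}\ge\delta F\},\qquad m=0,1.
$$
For $y,z\ge0$, Young's inequality gives
$$
yz^{p-1}\le y^p\chi_{\{z\ge\delta y\}}+\delta^{p-1}y^p+(p-1)z^p.
$$
By Lemma~\ref{lemE}(i), for $\psi\ge0$ on $Y$ and $i=0,1$, we obtain
\begin{equation}\label{test}
\bE_*\frac{\cH Q_i(F\psi)}H\le\frac1\ell\sum_k\int_Y\psi FF_{k,i}^{p-1}\le\int_YF^p\beta_i\psi+\e^2\max\psi .
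\end{equation}
Next, for $i,m\in\{0,1\}$,
$$
Q_i(F\beta_m)=\frac1{\ell^2}\sum_{k,k'}F_{k',-i}\,\chi_{\{F_{k,m-i}\ge\delta F_{k',-i}\}}\le\frac1\ell\sum_k\min\big(Q_iF,\ \delta^{-1}F_{k,m-i}\big).
$$
Apply $\cH$. Use the first entry of the minimum for $k\in I_{m-i}$ and the second entry for the other $k$. This gives
\begin{equation}\label{cmp}
\cH Q_i(F\beta_m)\le H(\rho_i\alpha_{m-i}+\e^2).
\end{equation}
In the same way, $F\beta_1\le\ell^{-1}\sum_k\min(F,\delta^{-1}F_{k,1})$ yields $\cH(F\beta_1)\le H(\alpha_1+\e^2)$. By~\eqref{test} with $\psi=1$ and the equality case of Lemma~\ref{lemE}(i),
\begin{equation}\label{a1}
\bE_*\rho_1\le\int_YF^p\beta_1+\e^2=\bE_*\frac{\cH(F\beta_1)}H+\e^2\le\bE_*\alpha_1+2\e^2.
\end{equation}

\emph{Step 3: the choice of the test function.} Put
$$
D=2\beta_0+\beta_1+\e,\qquad Z_i=\cH Q_i(F/D)/H.
$$
Then~\eqref{test} with $\psi=1/D$ gives
\begin{equation}\label{Z}
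\bE_*(2Z_0+Z_1)\le1+3\e.
\end{equation}
The operator $\cH Q_i$ is positive, so $\rho_i^2\le Z_i\,\cH Q_i(FD)/H$ by the Cauchy--Schwarz inequality. In view of~\eqref{cmp},
$$
\rho_0^2\le Z_0\big(\rho_0(2\alpha_0+\alpha_1+\e)+3\e^2\big),\qquad
\rho_1^2\le Z_1\big(\rho_1(2\alpha_{-1}+\alpha_0+\e)+3\e^2\big).
$$
Considering the cases $\rho_i<\e$ and $\rho_i\ge\e$ separately, we get
\begin{align*}
\sqrt{\rho_0}&\le\sqrt\e+\sqrt{2Z_0}\,(\alpha_0+\tfrac12\alpha_1+2\e)^{1/2},\\
\sqrt{\rho_1}&\le\sqrt\e+\sqrt{Z_1}\,(2\alpha_{-1}+\alpha_0+4\e)^{1/2}.
\end{align*}
We add these inequalities, take expectations, and use the Cauchy--Schwarz inequality and~\eqref{Z}. It follows that $\bE\sqrt{\rho_0}+\bE\sqrt{\rho_1}$ is at most
$$
2\sqrt\e+(1+3\e)^{1/2}\Big(2\bE(\alpha_{-1}+\alpha_0+\alpha_1)-\tfrac32\bE\alpha_1+6\e\Big)^{1/2}.
$$
By~\eqref{disj} and~\eqref{a1}, the left-hand side of~\eqref{loc} is at most $2+C\sqrt\e$ with an absolute constant $C$. We fix $\e$ so that $C\sqrt\e\le0.005$.
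\end{proof}

The next inequality is much weaker, but it does not involve $\rho_0$ and it allows $q=\infty$.

\begin{lemma}\label{lemuc}
There are $\kappa_p>0$, depending only on $p$, and an absolute constant $c>0$ such that, for every extremal $F$, the inequality $\bE_j\rho_1\ge1-\kappa_p$ implies $\Delta_j\ge c$.
\end{lemma}

\begin{proof}
By the uniform convexity of $L_p$, there is $\kappa_p>0$ such that $\|g\|_p\le1$ and $\int gF^{p-1}\ge1-2\kappa_p$ imply $\|g-F\|_p\le1/6$. Put $\Phi=F_{0,-1}$. Lemma~\ref{lemE}(i) gives
$$
\bE_*\rho_1\le\int_Y(R_\ell\Phi)F^{p-1}\le1.
$$
So, by the assumption, $\|R_\ell\Phi-F\|_p\le1/6$ for a set of $\tau$ of $\pi_j$-measure at least $1/2$. For these $\tau$ we have $\|R_\ell\Phi-\Phi\|_p=\|R_\ell F-F\|_p\le1/3$, and hence $\|\Phi-F\|_p\le1/2$. The equality case of Lemma~\ref{lemE}(i) now yields
$$
\frac12\le\int_Y\min(\Phi,F)F^{p-1}\le\bE_*\min\Big(\frac{H_{0,-1}}H,1\Big)\le\bE_*\Big(\frac{H_{0,-1}}H\Big)^s.
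$$
It remains to average over $\tau$ and apply Lemma~\ref{lemE}(iii).
\end{proof}

\subsection{An entropy inequality}

To use Lemma~\ref{lemloc}, we need to know that the primes in $b$ cost no more, on average, than the primes in $a$. The proof uses conditionally independent copies, as in the entropy approach to Sidorenko's conjecture~\cite{Sz14}.

\begin{lemma}\label{lement}
Let $m\ge2$ be an integer and $0<s\le1/(4m)$. Then
$$
mV_d^\infty(s;\la,0)\le w_d+(m-1)V_d^\infty(2ms;\la,\la/m).
$$
\end{lemma}

\begin{proof}
Fix $J$ and $F\ge0$ with $\|F\|_p=1$. Form $S_F$ with the parameters $(s;\la,0)$, and let $v=s^{-1}\log\|S_F\|_{1,\infty}$. Let $x$ be uniform on $\cZ$, let $u(x)$ be a maximum point of $S_F(x,\cdot)$, and put $u=u(x)-\xi$. The density of $(x,u)$ on $Y$ is at most $2^d$.

Independently of $(x,u)$, take independent Poisson processes $b_1,\dots,b_m$, $c_1,\dots,c_m$, each with intensity $(\la/m)\sum_{j>J-d}\sigma_j$. In this proof, $\E$ is the expectation over all these variables. Put $a_0=\sum_ib_i$ and, for $1\le i\le m$, put $a_i=c_i+\sum_{k\ne i}b_k$. Define
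$$
X_i=R_{a_i}F(x,u-U(a_i))\quad(0\le i\le m),\qquad \overline X_i=R_{b_i}X_i\quad(1\le i\le m).
$$
For distinct $i,k\ge1$, the functions $X_i$ and $\overline X_i$ are invariant under the translations in $x$ that occur in $R_{b_k}$. Also $R_{b_i}(X_i/\overline X_i)\le1$, with $0/0=0$. Applying $R_{b_2},\dots,R_{b_m}$ in turn under the integral over $Y$, we obtain
\begin{equation}\label{prod}
\E\Big(X_1\prod_{i=2}^m\frac{X_i}{\overline X_i}\Big)\le2^d\|F\|_1\le e^{w_d}.
\end{equation}

Let $h_i=e^{-sv}X_i^s$. Then $\E h_i=1$, and $D=\E(h_i\log h_i)\ge0$ does not depend on $i$. For $i\ge1$, let $\varphi_i$ be the conditional expectation of $h_0$ given $x$, $u$, and $(b_k)_{k\ne i}$. It is also the mean of $h_i$ over $c_i$. Define
$$
\Lambda=h_0\prod_{i=1}^m\frac{h_i}{\varphi_i},
$$
with $\Lambda=0$ where $h_0=0$. This is a probability density; write $\E_\Lambda$ for the corresponding expectation. Under $\Lambda$, the variables $(x,u,b_1,\dots,b_m)$ have density $h_0$, and the variables $(x,u,(b_k)_{k\ne i},c_i)$ have density $h_i$. Hence
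$$
\E_\Lambda\log X_i=v+\frac Ds,\qquad
\E_\Lambda\log\Lambda=(m+1)D-\sum_{i=1}^m\E(\varphi_i\log\varphi_i)\le(m+1)D.
$$
By Jensen's inequality, $\E_\Lambda\log Z\le\log\E Z+(m+1)D$ for every $Z\ge0$. We apply this to the product in~\eqref{prod} and to $\overline X_i^{\,2ms}$. Since $a_i$ and $b_i$ are independent under $\E$, we get
\begin{gather*}
m\Big(v+\frac Ds\Big)\le w_d+(m+1)D+\sum_{i=2}^m\E_\Lambda\log\overline X_i,\\
\E_\Lambda\log\overline X_i\le V_d^\infty(2ms;\la,\la/m)+\frac{(m+1)D}{2ms}.
\end{gather*}
The terms with $D$ can be dropped, because $m+1+(m^2-1)/(2ms)\le m/s$. Taking the supremum over $F$ and $J$ proves the lemma.
\end{proof}

\subsection{A uniform estimate in the Poisson model}

In this subsection $1<p\le p_0$. We fix
$$
\kappa=1.005,\qquad\la_*=0.998,\qquad\la^*=0.999,\qquad c_0=\kappa\la_*-1>0.
$$

\begin{proposition}\label{pr1}
For every $\e>0$ there are $s\in(0,1/2]$ and $C$ such that $V_d^\infty(s;\la_*,0)\le\e w_d+C$ for all $d$.
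\end{proposition}

\begin{proof}
For $z\ge0$, define
\begin{gather*}
\Theta_d^q(s,z)=\sup_{0\le\la\le\la_*,\ 0\le\eta\le z}\big(V_d^q(s;\la,\eta)+\kappa(\la+\eta-\la_*)w_d\big),\\
\gamma^q(s,z)=\limsup_{d\to\infty}\Theta_d^q(s,z)/w_d,\qquad\gamma=\lim_{s\to0}\gamma^\infty(s,0)=\inf_s\gamma^\infty(s,0).
\end{gather*}
These numbers are finite and nonnegative. It suffices to prove that $\gamma=0$. Assume that $\gamma>0$, and choose an integer $m\ge2$ such that
$$
\frac\kappa m<\gamma,\qquad\delta:=\frac{c_0m-\kappa}{m(m-1)}>0.
$$

\emph{Step 1: the process $b$ increases the supremum.} In $\Theta_d^\infty(s,0)$ we may restrict attention to those $\la$ for which $V=V_d^\infty(s;\la,0)$ satisfies $V\ge\kappa(\la_*-\la)w_d$. For them $w_d-V\le(\kappa\la-c_0)w_d$. If $s\le1/(4m)$, Lemma~\ref{lement} gives
$$
V_d^\infty\Big(2ms;\la,\frac\la m\Big)+\frac{\kappa\la}mw_d\ge V+\Big(\frac{\kappa\la}m-\frac{\kappa\la-c_0}{m-1}\Big)w_d\ge V+\delta w_d.
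$$
Thus $\gamma^\infty(s,1/m)\ge\gamma+\delta$ for all $s\le1/2$.

Put $\gamma_1=\gamma+\delta/2$. Since $e^{-1.007}>0.365$, we can fix $s$ so small that
\begin{equation}\label{s}
\gamma^\infty(s,0)<\gamma_1,\qquad(1-1.007s)^{1/s}\ge0.365.
\end{equation}
By Lemma~\ref{lemV}(i), we can then fix a finite $q$ with $\gamma^q(s,1/m)>\gamma_1$. Write $\Theta_d=\Theta_d^q(s,1/m)$.

\emph{Step 2: the choice of an extremal function.} The sequence $\Theta_d-\gamma_1w_d$ is unbounded above. So there are arbitrarily large $d$ such that
\begin{equation}\label{rec}
\Theta_d-\gamma_1w_d\ge\max\big(1,\ \Theta_{d'}-\gamma_1w_{d'}\big)\quad\text{for all }d'\le d.
\end{equation}
For such a $d$, choose $J$ for which the maximum of
\begin{equation}\label{obj}
s^{-1}\log\|S_F\|_{1,q}+\kappa(\la+\eta-\la_*)w_d
\end{equation}
over $\|F\|_p\le1$, $0\le\la\le\la_*$, $0\le\eta\le1/m$ is at least $\Theta_d-1\ge\gamma_1w_d$. Let $(F,\la,\eta)$ be a maximizer.

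If $d$ is large, then $\eta>0$ by the first inequality in~\eqref{s}. Also $\la>0$, since for $\la=0$ the quantity~\eqref{obj} is at most $(\kappa/m-c_0)w_d<\gamma_1w_d$. Let $J-d<j\le J$ and $d'=J-j$. By Lemma~\ref{lemV}(ii) and~\eqref{rec},
\begin{align*}
s^{-1}\log\Delta_j&\le\Theta_{d'}-\Theta_d+1+\kappa(\la+\eta-\la_*)(w_d-w_{d'})\\
&\le1-(\gamma_1-\kappa/m)(w_d-w_{d'}).
\end{align*}
Hence $\sum_j\Delta_j\le C$. Take the weights $\vartheta_j$ proportional to $|\sigma_j|$. Then $\Delta\le C/d$, so~\eqref{loc} holds when $d$ is large.

\emph{Step 3: the contradiction.} Both $\la$ and $\eta$ can be decreased. Lemma~\ref{lemE}(ii) therefore gives
$$
\frac1s\,(\bE\rho_i^s-1)\sum_{j>J-d}|\sigma_j|+\kappa w_d\ge0,\qquad i=0,1.
$$
By Lemma~\ref{lemP}(i), $\bE\rho_i^s\ge1-1.007s$ for large $d$. H\"older's inequality and~\eqref{s} imply $\bE\sqrt{\rho_i}\ge\sqrt{0.365}$ and $\bE\rho_1\ge0.365$. So the left-hand side of~\eqref{loc} is at least $5.5\cdot0.365=2.0075$, a contradiction.
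\end{proof}

A slightly larger intensity removes the remaining growth in $d$.

\begin{proposition}\label{pr2}
There are $s\in(0,1/2]$ and $C$ such that the following holds for all $J$. If $d=J$, $\la_j=\la^*$, and $\eta_j=0$, then, for all $0\le F\in L_p(\T\times\Gamma)$ and $y>0$,
\begin{equation}\label{weak}
\mu\Big\{x\in\T:\max_{u\in\Gamma}\E\big(R_aF(x,u-\xi-U(a))\big)^s>y^s\Big\}\le Cy^{-p}\|F\|_p^p.
\end{equation}
\end{proposition}

\begin{proof}
Take $s$ from Proposition~\ref{pr1} with $\e=\kappa_p(\la^*-\la_*)$. We first work on $Y$, with $d=J$ and $\eta_j=0$, and maximize
\begin{equation}\label{obj2}
s^{-1}\log\|S_F\|_{1,\infty}-\kappa_p\sum_{j=1}^J(\la^*-\la_j)|\sigma_j|
\end{equation}
over $\|F\|_p\le1$ and $\la_1,\dots,\la_J\in[\la_*,\la^*]$. At a maximizer, let $j$ be the largest index with $\la_j>\la_*$. Lemma~\ref{lemE}(ii) gives
$$
\bE_j\rho_1-1\ge s^{-1}(\bE_j\rho_1^s-1)\ge-\kappa_p.
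$$
So $\Delta_j\ge c$ by Lemma~\ref{lemuc}. By Lemma~\ref{lemV}(ii),
$$
s^{-1}\log\|S_F\|_{1,\infty}\le V_{J-j}^\infty(s;\la_*,0)+C\le\e w_{J-j}+C.
$$
If there is no such index, the same bound holds with $j=0$. The term subtracted in~\eqref{obj2} is at least $\e w_{J-j}-C$. Hence the maximum of~\eqref{obj2} is bounded uniformly in $J$. In particular, for $\la_j=\la^*$ and all $F\ge0$ on $Y$,
\begin{equation}\label{unif}
\|S_F\|_{1,\infty}\le C\|F\|_p^s.
\end{equation}

We now use the translation argument of Stein and Sawyer~\cite{Sa66}. Suppose that the set $E=\{x\in\cZ:\max_uS_F(x,u)>1\}$ has measure $z>0$. A random choice shows that some $\lceil1/z\rceil$ translates of $E$ cover at least half of $\cZ$. Let $\Phi$ be the maximum of the corresponding translates of $F$. Then $\|S_\Phi\|_{1,\infty}\ge1/2$ and $\|\Phi\|_p^p\le2\|F\|_p^p/z$. By~\eqref{unif}, $z\le C\|F\|_p^p$. Applying this on each coset of $\cZ$ in $\T$, integrating, and using homogeneity, we obtain~\eqref{weak}.
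\end{proof}

\subsection{The maximal inequality}

\begin{proof}[Proof of Theorem~\ref{thM}]
We may assume that $f\ge0$ in~\eqref{max}. First let $1<p\le p_0$, and take $s$ from Proposition~\ref{pr2}. For integers $k\ge0$, put
$$
\Sigma_k(x)=\sum_{\substack{n\ \text{squarefree}\\ k-1<\log n\le k}}\frac{(R_nf(x))^s}n.
$$
We show that
\begin{equation}\label{wk}
\mu\{\sup\nolimits_k\Sigma_k>y^s\}\le Cy^{-p}\|f\|_p^p,\qquad y>0.
\end{equation}
The terms $k=0,1$ involve only $n=1,2$ and may be omitted.

\emph{Step 1: passage to the Poisson model.} Let $2^{J-1}<k\le2^J$. As is customary for mean values of multiplicative functions, we use $\log n=\sum_{\ell\mid n}\log\ell$. For $n$ occurring in $\Sigma_k$, this gives
$$
\frac1n\le2^{1-J}\sum_{\ell m=n}\frac{\log\ell}\ell\cdot\frac1m.
$$
For $\log\ell\le2^J$, let $\psi_\ell$ be the $2^J$-periodization of the function equal to $(\log\ell)/\ell$ on $\{u:|u-\log\ell|\le K+2\}$ and to zero elsewhere. By the Brun--Titchmarsh bound,
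\begin{equation}\label{psi}
\sum_\ell\psi_\ell\le C,\qquad\text{and clearly}\qquad\int_\Gamma\psi_\ell\le C2^{-J}\frac{\log\ell}\ell.
\end{equation}
Let $a$ and $\xi$ be as in Proposition~\ref{pr2}. Let $a'$ be an independent Poisson process with intensity $(1-\la^*)\sum_{j\le J}\sigma_j$. Lemma~\ref{lemP}(iii), applied to $a+a'$ and $m$, yields
$$
\Sigma_k(x)\le C\,\E\sum_\ell\psi_\ell\big(k-\xi-U(a)-U(a')\big)\big(R_aR_\ell R_{a'}f(x)\big)^s.
$$
Write $R_\ell R_{a'}f\le2R_{a'}f+g_{\ell,a'}$, where $g_{\ell,a'}=(R_\ell R_{a'}f-2R_{a'}f)_+$. Define
$$
T_Jf=\E R_aR_{a'}f,\qquad F_J(x,u)=\E\sum_\ell\psi_\ell(u-U(a'))\,g_{\ell,a'}(x).
$$
By~\eqref{psi} and the concavity of $z\mapsto z^s$,
\begin{equation}\label{split}
\Sigma_k(x)\le C(T_Jf(x))^s+C\max_{u\in\Gamma}\E\big(R_aF_J(x,u-\xi-U(a))\big)^s.
\end{equation}

\emph{Step 2: summation over $J$.} Select each prime $\ell$ independently with probability $1-e^{-1/\ell}$. Let $n_J$ be the product of the selected primes with $\log\ell\le2^J$. Then $T_Jf=\E R_{n_J}f$ and $n_J\mid n_{J+1}$. So Lemma~\ref{lemR}(i) gives
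\begin{equation}\label{TJ}
\|\sup\nolimits_JT_Jf\|_p\le C\|f\|_p.
\end{equation}

Now select the primes independently with probabilities $1-e^{-(1-\la^*)/\ell}\ge c/\ell$, as in $a'$. Let $f_\ell$ be obtained from $f$ by applying $R_{\ell'}$ for all selected $\ell'<\ell$, and put
$$
e_\ell=\E\|(R_\ell f_\ell-2f_\ell)_+\|_p^p.
$$
By Lemma~\ref{lemR}(ii), the quantity $\E\|f_\ell\|_p^p$ decreases by at least $ce_\ell/\ell$ when we pass from $\ell$ to the next prime. Hence $\sum_\ell e_\ell/\ell\le C\|f\|_p^p$. The operators $R_{\ell'}$ with $\ell'\ge\ell$ are positive contractions commuting with $R_\ell$, so $\E\|g_{\ell,a'}\|_p^p\le e_\ell$. By H\"older's inequality and~\eqref{psi},
\begin{equation}\label{FJ}
\sum_J\|F_J\|_p^p\le C\sum_J2^{-J}\sum_{\log\ell\le2^J}\frac{\log\ell}\ell\,e_\ell\le C\sum_\ell\frac{e_\ell}\ell\le C\|f\|_p^p.
\end{equation}
Estimate~\eqref{wk} follows from~\eqref{split}--\eqref{FJ} and~\eqref{weak}.

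\emph{Step 3: all integers and all exponents.} Define $M_s'f$ as $M_sf$, but with the sum restricted to squarefree $n$. Then $(M_s'f)^s\le C\sup_k\Sigma_k$. Given any $1<p<\infty$, apply~\eqref{wk} with an exponent $p_1\in(1,\min(p,p_0))$ and the corresponding $s$. The quasi-linear operator $M_s'$ is of weak type $(p_1,p_1)$ and is bounded on $L_\infty$. By the Marcinkiewicz interpolation theorem, it is bounded on $L_p$.

Every $n$ has a unique representation $n=r^2m$ with $m$ squarefree. Define $\phi_r$ by $\phi_r(r^2x)=R_{r^2}f(x)$. Then $\|\phi_r\|_p\le\|f\|_p$ and $R_nf(x)=(R_m\phi_r)(r^2x)$. Therefore
$$
(M_sf(x))^s\le\sum_{r=1}^\infty r^{-2}\big(M_s'\phi_r(r^2x)\big)^s.
$$
The triangle inequality in $L_{p/s}$ proves~\eqref{max}.

Finally, if $T$ is a trigonometric polynomial, then $R_nT=\int T\,d\mu$ for large $n$. So the upper limit in~\eqref{conv} is at most $(M_s(f-T))^s+\|f-T\|_1^s$. Letting $T\to f$ in $L_p$ and using~\eqref{max}, we see that it vanishes almost everywhere.
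\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We may assume that $p<\infty$. If the arithmetic means of a nonnegative sequence tend to zero, then the sequence tends to zero along a set of density one (the Koopman--von Neumann lemma). Apply this to~\eqref{conv}.
\end{proof}

\begin{remark}
The assumption $p>1$ is used essentially in Lemma~\ref{lemloc}, where $\delta^{p-1}$ has to be small. The proof gives no explicit value of $s(p)$, because Proposition~\ref{pr1} is proved by contradiction.
\end{remark}

\section{Main results for sampling operators}

\subsection{Estimates in terms of the classical modulus of smoothness}

Let $X$ be a Banach function lattice on $\T$. Let $(m_n)$ be a strictly increasing sequence of positive integers with $m_n\le Cn$. For $\theta\in\T$, consider linear sampling operators
$$
G_n^\theta f=\sum_{k=0}^{m_n-1}f(x_k)\varphi_{k,n}^\theta,\qquad x_k=\theta+\frac{2\pi k}{m_n},\qquad\varphi^\theta_{k,n}\in X.
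$$
We impose two of the assumptions of~\cite{K26}, with a fixed $r\in\N$ and constants independent of $n$ and $\theta$:
\begin{equation}\label{A1}\tag{$A_1$}
\|G_n^\theta f\|_X\le K_1\Big\|\sum_k|f(x_k)|\chi_{[x_k,x_{k+1})}\Big\|_X,
\end{equation}
\begin{equation}\label{A3}\tag{$A_3$}
\|T-G_n^\theta T\|_X\le K_3n^{-r}\|T^{(r)}\|_X,\qquad T\in\mathcal T_n.
\end{equation}
Here $\mathcal T_n$ is the space of trigonometric polynomials of degree at most $n$.

The direct estimate in~\cite[Theorem~3.1]{K26} contains a discrete term such as the one in~\eqref{crit}. For almost all shifts and most degrees, the classical modulus of smoothness $\omega_r(f,\cdot)_q$ in $L_q$ is enough.

\begin{theorem}\label{thG}
Let $1\le p<q<\infty$, let $L_p(\T)$ be continuously embedded in $X$, and let $G_n^\theta$ satisfy~\eqref{A1} and~\eqref{A3}. Take $s=s(q/p)$ from Theorem~\ref{thM}. For all $f\in L_q(\T)$, the following statements hold.
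\begin{itemize}
\item[(i)] For every $\nu\in\N$ there is a function $\Omega_\nu$ with $\|\Omega_\nu\|_q\le C\omega_r(f,1/\nu)_q$ such that, for all $\theta$,
$$
\sup_{N\ge\nu}\Big(\frac1N\sum_{n=\nu}^N\|f-G_n^\theta f\|_X^s\Big)^{1/s}\le\Omega_\nu(\theta).
$$
\item[(ii)] For almost every $\theta$, we have $\|f-G_n^\theta f\|_X\to0$ along a set of integers $n$ of density one.
\end{itemize}
The constant $C$ is independent of $f$ and $\nu$.
\end{theorem}

\begin{proof}
(i) By the Jackson and Nikolskii--Stechkin inequalities (see, e.g., \cite[Section~2.3]{K26}), there is $T\in\mathcal T_\nu$ with
$$
\|f-T\|_q+\nu^{-r}\|T^{(r)}\|_q\le C\omega_r(f,1/\nu)_q.
$$
Put $g=|f-T|^p\in L_{q/p}$. For $n\ge\nu$, the assumptions give
\begin{align*}
\|f-G_n^\theta f\|_X&\le\|f-T\|_X+\|T-G_n^\theta T\|_X+\|G_n^\theta(f-T)\|_X\\
&\le C\omega_r(f,1/\nu)_q+C\big(R_{m_n}g(\theta)\big)^{1/p}.
\end{align*}
The integers $m_n$ with $n\le N$ are distinct and at most $CN$. By H\"older's inequality, we may therefore take $\Omega_\nu=C\omega_r(f,1/\nu)_q+C(M_sg)^{1/p}$. The bound for $\|\Omega_\nu\|_q$ is~\eqref{max}.

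(ii) By (i), the upper limit of $N^{-1}\sum_{n\le N}\|f-G_n^\theta f\|_X^s$ is at most $\inf_\nu\Omega_\nu(\theta)^s$. This infimum vanishes almost everywhere, since $\|\Omega_\nu\|_q\to0$. We conclude as in the proof of Theorem~\ref{th1}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex1}
Let $X=L_p(\T)$, $1<p<\infty$, and $m_n=2n+1$. The operators $\cL_n^\theta$ reproduce $\mathcal T_n$. They satisfy~\eqref{A1} by the Marcinkiewicz--Zygmund inequality $\|T\|_p^p\le CR_{2n+1}(|T|^p)(\theta)$, $T\in\mathcal T_n$; see~\cite[Ch.~X, \S7]{Z}. Thus Theorem~\ref{thG}(ii) proves Theorem~\ref{th2} for $p>1$. The case $p=1$ follows from any case $1<p<q$.

Changing $f$ on the countable set $\theta+2\pi\mathbb Q$ shows that exceptional shifts are necessary. Exceptional degrees are necessary as well. By Rudin's theorem~\cite{R64}, there is a measurable function $0\le f\le1$ with $\int f\,d\mu<1/4$ such that $\limsup R_\ell f(\theta)\ge1/2$ along the primes for every $\theta$. Since $\int\cL_n^\theta f\,d\mu=R_{2n+1}f(\theta)$, this function satisfies
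$$
\limsup_{n\to\infty}\|f-\cL_n^\theta f\|_1\ge\tfrac14\quad\text{for every }\theta.
$$
\end{example}

\begin{example}
The Bochner--Riesz sampling operators of positive order satisfy~\eqref{A1} and~\eqref{A3} with $r=2$ in $L_p(\T)$, $1\le p<\infty$; see~\cite[Example~3.2]{K26}. By translation invariance, their shifted versions do so uniformly in $\theta$. Hence both parts of Theorem~\ref{thG} apply to them, also for $X=L_1(\T)$.
\end{example}

\subsection{The non-periodic case}

Let $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$, and consider the shifted Whittaker--Kotelnikov--Shannon series
$$
\mathcal S_n^\theta f(x)=\sum_{k\in\Z}f(\theta+k/n)\operatorname{sinc}\big(n(x-\theta)-k\big),\qquad n\in\N.
$$

\begin{theorem}
Let $1<p<q<\infty$, and let $f$ be a measurable function on $\R$ with
$$
\|f\|_*:=\Big\|\Big(\sum_{j\in\Z}|f(\cdot+j)|^p\Big)^{1/p}\Big\|_{L_q(0,1)}<\infty.
$$
Then, for almost every $\theta$, all the series $\mathcal S_n^\theta f$ converge in $L_p(\R)$, and $\|f-\mathcal S_n^\theta f\|_{L_p(\R)}\to0$ along a set of integers $n$ of density one.
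\end{theorem}

\begin{proof}
Smooth compactly supported functions are dense for the norm $\|\cdot\|_*$, and this norm is continuous on the Schwartz space. So $f$ can be approximated in it by band-limited Schwartz functions $\varphi$. Put $g(2\pi\theta)=\sum_j|(f-\varphi)(\theta+j)|^p$. Then $g\in L_{q/p}(\T)$ and $\|g\|_{q/p}=\|f-\varphi\|_*^p$.

The Plancherel--P\'olya inequality $\|\sum_kc_k\operatorname{sinc}(\cdot-k)\|_{L_p(\R)}\le C\|c\|_{\ell_p}$ gives the convergence of the series for almost every $\theta$, together with the bound
$$
\|\mathcal S_n^\theta(f-\varphi)\|_{L_p(\R)}^p\le CR_ng(2\pi\theta).
$$
Moreover, $\mathcal S_n^\theta\varphi=\varphi$ for large $n$, and $\|f-\varphi\|_{L_p(\R)}\le\|f-\varphi\|_*$. We apply~\eqref{max} to $g$ and let $\|f-\varphi\|_*\to0$, as in the proof of Theorem~\ref{thG}.
\end{proof}

\end{document}
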